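# Collision times control the continuum limit of reacting random walks on spatial networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cells in a signalling network often hold only a few molecules each, so the validity of deterministic reaction–diffusion models is not automatic. We consider random walks with nonlinear creation and elimination on an arbitrary finite network, which may be directed and may change in time. We prove that the error of a Poisson-averaged deterministic model is bounded by the expected time that two independent molecules spend at the same node. For Lipschitz reaction rates, the constant in this bound does not depend on the network. A matching lower bound shows that, on networks with bounded occupancy, a vanishing mean collision time is necessary and sufficient for the deterministic model to be accurate. For smoothly varying spatial networks in any dimension, we deduce a reaction–diffusion–advection equation with an error of first order in the node spacing. This order is optimal in one dimension. The result proves the transport coefficients derived formally by Mehrpooya, Challis and Buenzli, and corrects their reaction term when the reactions are nonlinear.

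## 1. Introduction

Many tissues transmit chemical signals through networks of connected cells, such as the osteocyte network in bone. Continuum equations describe these signals at the tissue scale, but they neglect correlations between molecules. Reactions continually create such correlations, and the architecture of the network determines how quickly transport disperses them.

Mehrpooya, Challis and Buenzli [1] modelled this situation by reacting random walks on one-dimensional networks with node density $\rho(x)$. A formal expansion led them to the equation

$$
\partial_t n=-\partial_x(vn-D\,\partial_x n)+\rho F(n/\rho) \tag{1}
$$

for the concentration $n$, where $F$ is the net reaction rate at a node. They expected Eq. (1) to describe the stochastic model under a mean-field approximation with weak nonlinearities. They obtained the law of the noise only without reactions, and left higher dimensions and dynamic networks open.

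Rigorous limits are available in several related settings. For many molecules per node, they are known on lattices [2] and on graphs converging to a graphon [3]. For few molecules per node on a regular lattice, Boldrighini, De Masi, Pellegrinotti and Presutti showed that the reaction rate must be averaged over a Poisson law [4,5]. Models with exclusion have been treated on lattices [6], including quantitative estimates [7], and recently on the Sierpiński gasket [8]. These finite-occupancy results use translation invariance or self-similarity. Criteria for mean-field accuracy on general graphs exist for immobile individuals interacting across edges [9]. Sums of squared transition probabilities control Poisson approximation for non-reacting particles [10], and return probabilities govern corrections to mean-field behaviour in particular lattice models [11,12].

In this paper, we compare the stochastic model of [1] with a Poisson-averaged deterministic model, without assuming symmetry, reversibility, stationarity or bounded degree (Section 2.1). We estimate the resulting collision time (Section 2.2) and derive a quantitative continuum limit (Section 2.3). We then prove a matching lower bound (Section 3.1), examine its consequences for Eq. (1) (Section 3.2), and consider damaged osteocyte networks (Section 3.3). The Poisson average itself is classical. To our knowledge, the network-independent bound, its converse and the resulting criterion are new. The proof combines Lindeberg's replacement method, a comparison of backward evolutions familiar from mean-field theory [13], and discrete-time forms of the birth–death intertwining relations of Chafaï and Joulin [14] and Cloez and Delplancke [15].

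## 2. Methods

We first show that two added molecules influence each other only through collisions, Eq. (10). This gives the comparison estimate in Theorem 1. Combining it with bounds on the collision time yields the continuum equation, Eq. (20).

### 2.1 Comparison of the stochastic and deterministic models

Let $V$ be a finite set of nodes and let $N_i(t)$ be the number of molecules at node $i$. All times in the discrete models, including the horizon $T$, are multiples of the time step $h$. The initial occupancies are independent and have finite variance.

As in [1], the step from $t-h$ to $t$ has two stages.

1. Each molecule at $i$ independently moves to $j$ with probability $Q_t(i,j)$, and leaves the network with probability $1-\sum_jQ_t(i,j)$.
2. Independently at each node, an occupancy $y$ becomes $y+1$ with probability $hC(y)$ and $y-1$ with probability $hE(y)$.

The substochastic matrices $Q_t$ are arbitrary. The rates may depend on node and time, which we suppress in the notation. We write $F=C-E$ and assume

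$$
E(0)=0,\qquad 0\le hC\le \tfrac14,\qquad 0\le hE\le \tfrac14 . \tag{2}
$$

Unbounded rates are capped: we use $C(y\wedge J)$ and $E(y\wedge J)$, with $J$ as large as Eq. (2) allows.

Let $\nu_m$ denote the Poisson law of mean $m$, or the product of such laws when $m$ is a vector. The deterministic model starts from $m(0)=\mathbb EN(0)$ and evolves by

$$
\tilde m(t)=m(t-h)Q_t,\qquad m_i(t)=\tilde m_i(t)+h\bar F(\tilde m_i(t)),\qquad
\bar F(m)=e^{-m}\sum_{y\ge0}F(y)\frac{m^y}{y!}. \tag{3}
$$

It remains non-negative, since $m+h\bar F(m)$ is the mean of a Poisson occupancy after one reaction stage.

Put $p_{t,r}=Q_{t+h}\cdots Q_r$, with $p_{t,t}=I$. The *collision time* and its version weighted by a vector $a\ge0$ are

$$
\beta=\max_{i,t}\;h\sum_{t<r\le T}\sum_k p_{t,r}(i,k)^2,\qquad
\Theta_i(t;a)=h\sum_{t<r\le T}\sum_k p_{t,r}(i,k)^2\,(p_{r,T}a)_k . \tag{4}
$$

Thus $\beta$ is the largest expected time that two non-reacting molecules, released together, spend at a common node.

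Write $\nabla f(y)=f(y+1)-f(y)$, and $\nabla_i$ for this difference in the coordinate $N_i$. Theorem 1 will hold for all rates satisfying Eq. (2). We obtain constants uniform in $h$ for two classes.

- **(L)** Lipschitz rates: $|\nabla C|\le L$, $|\nabla E|\le L$ and $C(0)\le L$. Examples are Michaelis–Menten and Hill kinetics.
- **(P)** Fixed polynomial rates with $\deg C<\deg E$. Examples are logistic and Schlögl kinetics.

Class (L) requires no assumption on the network. For class (P), we always assume Poisson initial data and *bounded occupancy*, meaning that

$$
m_i(0)\le\Lambda,\qquad \sum_j p_{t,r}(j,k)\le\Lambda\qquad\text{for all } i,k \text{ and } t\le r\le T. \tag{5}
$$

Below, $K$ and $c$ denote positive constants that may change from line to line.

#### Response to added molecules

For $\sigma=0,1,2$, define the one-node kernels

$$
R_\sigma f(y)=(1+h\kappa_\sigma(y))f(y)+hC(y+\sigma)\nabla f(y)-hE(y)\nabla f(y-1), \tag{6}
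$$

where

$$
\kappa_0=0,\qquad \kappa_1=\nabla F,\qquad \kappa_2(y)=2\nabla C(y+1)-\nabla E(y+1)-\nabla E(y).
$$

The kernel $R_0$ is the reaction stage. The diagonal entries of the three kernels are

$$
1-hC(y)-hE(y),\qquad 1-hC(y)-hE(y+1),\qquad 1+hC(y+2)-2hC(y+1)-hE(y+2).
$$

By Eq. (2), each $R_\sigma$ is therefore non-negative, and its total mass is $1+h\kappa_\sigma$. Taking differences in Eq. (6) gives

$$
\nabla R_0f=R_1\nabla f,\qquad \nabla^2R_0f=R_2\nabla^2f+h(\nabla^2F)\nabla f. \tag{7}
$$

Choose $\ell\ge0$ and $\lambda\ge0$ such that $\kappa_1\le\ell$, $\kappa_2\le2\ell$ and $|\nabla^2F|\le\lambda$ at all nodes and times.

Let $\mathcal T_t$ be the transition operator of the transport stage, and let $\mathcal R$ apply $R_0$ in every coordinate. For an observable $\Phi$ with

$$
|\nabla_i\Phi|\le a_i,\qquad |\nabla_i\nabla_j\Phi|\le b_{ij},
$$

set $\Psi_t(N)=\mathbb E[\Phi(N(T))\mid N(t)=N]$. Then $\Psi_{t-h}=\mathcal T_t\mathcal R\Psi_t$.

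An added molecule moves independently of all others, so $\nabla_i\mathcal T_t=\sum_kQ_t(i,k)\mathcal T_t\nabla_k$. Together with Eq. (7), this gives

$$
\begin{aligned}
\nabla_i\Psi_{t-h}&=\sum_kQ_t(i,k)\,\mathcal T_t\mathcal R_k\nabla_k\Psi_t,\\
\nabla_i\nabla_j\Psi_{t-h}&=\sum_{k,l}Q_t(i,k)Q_t(j,l)\,\mathcal T_t\Big[\mathcal R_{kl}\nabla_k\nabla_l\Psi_t+\delta_{kl}\,h\,\nabla^2F(N_k)\,\mathcal R_k^\circ\nabla_k\Psi_t\Big].
\end{aligned} \tag{8}
$$

Here $\mathcal R_k$, $\mathcal R_{kk}$ and $\mathcal R_k^\circ$ are obtained from $\mathcal R$ by using $R_1$, $R_2$ and the identity, respectively, at node $k$. For $k\ne l$, $\mathcal R_{kl}$ uses $R_1$ at both nodes.

All these kernels are non-negative. The masses of $\mathcal R_k^\circ$, $\mathcal R_k$ and $\mathcal R_{kl}$ are at most $1$, $e^{\ell h}$ and $e^{2\ell h}$. Backward induction from $t=T$ yields

$$
|\nabla_i\Psi_t|\le e^{\ell(T-t)}(p_{t,T}a)_i, \tag{9}
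$$

$$
|\nabla_i\nabla_j\Psi_t|\le e^{2\ell(T-t)}\Big[(p_{t,T}\,b\,p_{t,T}^{\top})_{ij}+\lambda h\sum_{t<r\le T}\sum_kp_{t,r}(i,k)\,p_{t,r}(j,k)\,(p_{r,T}a)_k\Big]. \tag{10}
$$

#### Replacement by Poisson laws

Independent transport maps $\nu_m$ exactly to $\nu_{mQ_t}$. Hence $\nu_{m(t-h)}\Psi_{t-h}=\nu_{\tilde m(t)}\mathcal R\Psi_t$, and telescoping gives

$$
\mathbb E\Phi(N(T))-\nu_{m(T)}\Phi
=\big[\mathbb E\Psi_0(N(0))-\nu_{m(0)}\Psi_0\big]+\sum_{0<t\le T}\big[\nu_{\tilde m(t)}\mathcal R\Psi_t-\nu_{m(t)}\Psi_t\big]. \tag{11}
$$

Each bracket compares two product measures, whose factors we exchange one node at a time. When exchanging node $i$, let $f(y)$ be the integral of $\Psi_t$ over the other coordinates with $N_i=y$. Then $|\nabla^2f|$ obeys the bound (10) with $j=i$.

Consider first $t>0$. Let $m=\tilde m_i(t)$, let $P$ have law $\nu_m$, and define

$$
G_m(y)=C(y)-m\,\frac{E(y+1)}{y+1}.
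$$

The identity $\mathbb E[Pg(P-1)]=m\,\mathbb Eg(P)$ shows that

$$
\mathbb EG_m(P)=\bar F(m),\qquad \nu_mR_0f=\nu_mf+h\,\mathbb E[G_m(P)\nabla f(P)].
$$

Also $\frac{d}{dm}\nu_mf=\nu_m\nabla f$. Taylor's theorem therefore gives

$$
\nu_mR_0f-\nu_{m+h\bar F(m)}f
=h\operatorname{Cov}\big(G_m(P),\nabla f(P)\big)-\tfrac12h^2\bar F(m)^2\,\nu_\theta\nabla^2f, \tag{12}
$$

for some $\theta$ between $m$ and $m+h\bar F(m)$.

We use the Poisson Poincaré inequality $\operatorname{Var}g(P)\le m\,\mathbb E[(\nabla g(P))^2]$ [16]. With Cauchy–Schwarz, it bounds the absolute value of Eq. (12) by $h\,\omega(m)\|\nabla^2f\|_\infty$, where

$$
\omega(m)=\sqrt{m\operatorname{Var}G_m(P)}+\tfrac12h\bar F(m)^2 .
$$

For $t=0$, put $y_0=\lfloor m_i(0)\rfloor$. The discrete Taylor formula gives

$$
|f(y)-f(y_0)-(y-y_0)\nabla f(y_0)|\le\tfrac12(y-y_0)(y-y_0-1)\|\nabla^2f\|_\infty .
$$

Under any law with mean $m_i(0)$, the expectation of $(y-y_0)(y-y_0-1)$ is at most the variance. We accordingly set

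$$
w_i(0)=\tfrac12\big(\operatorname{Var}N_i(0)+m_i(0)\big),\qquad w_i(t)=h\,\omega(\tilde m_i(t))\quad(t>0),
$$

except that $w_i(0)=0$ when $N_i(0)$ is Poisson. Summing the exchanges in Eq. (11) proves our main estimate.

**Theorem 1.** *On every finite network, and for all rates satisfying Eq. (2),*

$$
\big|\mathbb E\Phi(N(T))-\nu_{m(T)}\Phi\big|
\le e^{2\ell T}\sum_{0\le t\le T}\sum_iw_i(t)\Big[(p_{t,T}\,b\,p_{t,T}^{\top})_{ii}+\lambda\,\Theta_i(t;a)\Big]. \tag{13}
$$

Nodes where $F$ is affine contribute no source term in Eq. (8), so they may be omitted from the sum over $k$ in $\Theta_i$.

#### Means and noise

Let $W=e^{2\ell T}\sum_{t,i}w_i(t)$. Let $S=\sum_im_i(0)+h\sum_{t>0}\sum_iC_{i,t}(0)$, which counts the molecules supplied initially or by spontaneous creation.

**Corollary 2.** *For every vector $\phi$ with $|\phi_i|\le1$,*

$$
\sum_i|\mathbb EN_i(T)-m_i(T)|\le\lambda W\beta, \tag{14}
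$$

$$
\mathbb E\Big|\sum_i\phi_i\big(N_i(T)-m_i(T)\big)\Big|\le\Big(\sum_im_i(T)\Big)^{1/2}+2W^{1/2}+\lambda W\beta, \tag{15}
$$

$$
h\sum_{0<t\le T}\sum_id_{\rm TV}\big(N_i(t),\nu_{m_i(t)}\big)\le W(2h+2\beta+\lambda T\beta). \tag{16}
$$

*For class (L) with Poisson or deterministic initial data, one may take $\lambda=4L$, and $W\le KS$ with $K$ depending only on $L$ and $T$.*

*Proof.* For Eq. (14), take $\Phi=\sum_i\pm N_i$ with suitable signs, so that $a=1$ and $b=0$.

For Eq. (15), take $\Phi=(Y^2+W)^{1/2}$ with $Y=\sum_i\phi_i(N_i-m_i(T))$. Then $a=1$, $b_{ij}=W^{-1/2}$ and $\nu_{m(T)}\Phi\le(\sum_im_i(T)+W)^{1/2}$. If $W=0$, use a positive number in its place and let it decrease to zero.

For Eq. (16), apply Theorem 1 at each horizon to $\Phi=\sum_i\mathbf 1\{N_i\in A_i\}$, where the sets $A_i$ attain the total variation distances. Here $a=1$ and $b_{ij}=2\delta_{ij}$. Summing over horizons gives the claim.

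For class (L), we may take $\ell=2L$ and $\lambda=4L$. The function $g(y)=E(y+1)/(y+1)$ lies in $[0,L]$ and satisfies

$$
|\nabla g(y)|=\frac{|\nabla E(y+1)-g(y)|}{y+2}\le\frac{2L}{y+2}.
$$

Since $\mathbb E[(P+1)^{-1}(P+2)^{-1}]\le m^{-2}$, the Poincaré inequality gives $m^2\operatorname{Var}g(P)\le4L^2m$. Hence $\operatorname{Var}G_m(P)\le9L^2m$. Moreover, $h|\bar F|\le\frac14$ and $|\bar F(m)|\le C(0)+Lm$, so

$$
\omega(m)\le4Lm+C(0). \tag{17}
$$

Finally, Eq. (3) gives $\sum_im_i(t)\le e^{LT}S$, and thus $W\le KS$. ∎

Appendix A proves Eqs (14)–(16) for class (P), with $\lambda=1$ and with $W$ replaced by $KS$. For both classes, the error in the mean is thus $O(\beta)$ per supplied molecule. Equation (16) shows that the local noise is close to Poissonian when $h$ and $\beta$ are small, even with nonlinear reactions.

### 2.2 Collision times

The next estimates adapt two classical arguments, Tanaka's local time formula and Nash's method [17]. Neither requires the jump probabilities to vary smoothly.

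**Proposition 3.**

*(a) Suppose that each node has a real coordinate. Suppose that at every node and time, the change $\Delta$ in this coordinate over one step, including steps that leave the network, satisfies $|\Delta|\le A\sqrt h$, $|\mathbb E\Delta|\le Ah$ and $\operatorname{Var}\Delta\ge h/A$. Then*

$$
\beta\le A^3\big(4T+\sqrt{2T}\big)\sqrt h .
$$

*(b) Suppose that every $Q_t$ has column sums at most one and diagonal entries at least $\delta$. Suppose also that the pairs with $\max\{Q_t(i,j),Q_t(j,i)\}\ge\delta$ form a connected graph. Then*

$$
\beta\le 2T/|V|+4\sqrt{Th}/\delta .
$$

*Proof.* (a) Release two independent molecules together at time $t$. Let $Z$ be the difference of their coordinates, stopped when either leaves the network.

By convexity, the conditional expected increment of $|Z|$ is always at least $-2Ah$. When the molecules share a node, it equals

$$
\mathbb E|\Delta-\Delta'|\ge\frac{2\operatorname{Var}\Delta}{2A\sqrt h}\ge\frac{\sqrt h}{A^2},
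$$

where $\Delta'$ is an independent copy of $\Delta$. Splitting $Z$ into its drift and martingale parts gives $\mathbb E|Z_T|\le2AT+A\sqrt{2T}$. Consequently,

$$
\frac{\sqrt h}{A^2}\sum_{t\le r<T}\sum_kp_{t,r}(i,k)^2\le4AT+A\sqrt{2T}.
$$

The term $r=t$ equals one, so replacing it by the term $r=T$ cannot increase the sum.

(b) Let $f\ge0$ be a row vector with $\sum_if_i\le1$. Expanding $(fQ_t)_k^2$ with $2f_jf_l=f_j^2+f_l^2-(f_j-f_l)^2$ gives

$$
\|fQ_t\|_2^2\le\|f\|_2^2-\delta^2\sum_{\{j,k\}}(f_j-f_k)^2,
$$

where the sum is over the edges of the connected graph.

Put $Y=\|f\|_2^2$ and $M=\max_if_i\ge Y$. Fewer than $2/M$ nodes have $f_i>M/2$. If $Y\ge2/|V|$, a path of at most $2/M$ edges therefore joins a maximum of $f$ to a node where $f\le M/2$. Cauchy–Schwarz along this path bounds the edge sum below by $M^3/8\ge Y^3/8$.

Thus $Y$ never increases, and $Y^{-2}$ grows by at least $\delta^2/4$ per step while $Y\ge2/|V|$. After $j$ steps, $Y\le\max\{2/|V|,\,2/(\delta\sqrt j)\}$. Summing over $1\le j\le T/h$ proves the bound. ∎

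### 2.3 Continuum limit

We now place the networks of [1] in any dimension $d$ and allow them to vary in time. Let $\mathcal O\subset\mathbb R^d$ be a bounded smooth domain, let $V=\{i\in\mathbb Z^d:\varepsilon i\in\mathcal O\}$, and choose the time unit so that $h=\varepsilon^2$. Node $i$ has physical position $x(\varepsilon i)$, where $\xi\mapsto x(\xi)$ is a smooth diffeomorphism.

A molecule at $\xi=\varepsilon i$ jumps to $i+s$ with probability $q_s(\xi,t)+\varepsilon q_s'(\xi,t)\ge0$, and is absorbed if $i+s\notin V$. The jump sizes $s$ range over a fixed finite set. The functions $q_s$ and $q_s'$ are smooth and bounded, with bounded derivatives, on $\mathbb R^d\times[0,T]$. They satisfy $\sum_sq_s=1$, $\sum_sq_s'=0$ and $\sum_ssq_s=0$. Define

$$
\widetilde D=\tfrac12\sum_sss^{\top}q_s,\qquad \chi=\sum_ssq_s',\qquad
\mathcal L=\sum_{\alpha,\gamma}\widetilde D^{\alpha\gamma}\partial_\alpha\partial_\gamma+\sum_\alpha\chi^\alpha\partial_\alpha,
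$$

and assume that $\widetilde D$ is uniformly positive definite.

Fix rates of class (L) or (P) that do not depend on node or time. In the continuum equations, $\bar F$ denotes the Poisson average of the uncapped rate. Consider

$$
\partial_tu=\mathcal L^*u+\bar F(u)\ \text{ in }\mathcal O,\qquad u=0\ \text{ on }\partial\mathcal O. \tag{18}
$$

**Theorem 4.** *Let $u\ge0$ solve Eq. (18) and belong to the parabolic Hölder space $C^{3+\eta,(3+\eta)/2}(\overline{\mathcal O}\times[0,T])$ for some $\eta\in(0,1)$. Let the initial occupancies be Poisson with means $u(\varepsilon i,0)$. Then, for small $\varepsilon$, all $t\le T$ and all $|\phi_i|\le1$,*

$$
\begin{aligned}
\varepsilon^d\sum_i|\mathbb EN_i(t)-u(\varepsilon i,t)|&\le K\varepsilon,\\
\mathbb E\Big|\varepsilon^d\sum_i\phi_i\big(N_i(t)-u(\varepsilon i,t)\big)\Big|&\le K(\varepsilon+\varepsilon^{d/2}),\\
\varepsilon^dh\sum_{0<r\le T}\sum_id_{\rm TV}\big(N_i(r),\nu_{u(\varepsilon i,r)}\big)&\le K\varepsilon .
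\end{aligned} \tag{19}
$$

The regularity assumption holds, for example, if $C(0)=0$ and $0\le u(\cdot,0)\in C_c^\infty(\mathcal O)$. In that case $\bar F(u)\le\ell u$ prevents blow-up, all compatibility conditions hold, and parabolic Schauder theory gives a smooth solution [18].

*Proof.* Taylor expansion shows that, for any $\psi$ with three bounded derivatives,

$$
\sum_s\big[(q_s+\varepsilon q_s')\psi\big](\xi-\varepsilon s)=\psi(\xi)+h\,\mathcal L^*\psi(\xi)+O(\varepsilon^3).
$$

Taking $\psi=1$ shows that the incoming probabilities at a node sum to at most $1+Kh$. This implies Eq. (5).

Extend $u$ outside $\mathcal O$ with three bounded spatial derivatives. At exterior lattice points within one jump of $V$, we have $u=O(\varepsilon)$, and we set $m_i=0$.

Let $\bar F_h$ be the Poisson average of the capped rate, which is the function used in Eq. (3). Extend $\bar F_h$ and $\bar F$ to negative arguments by their value at zero. The cap $J$ grows at least as a positive power of $1/h$, so Poisson tails give $\bar F_h-\bar F=O(\varepsilon)$ on bounded sets. Thus $u$ satisfies one step of Eq. (3) up to an error $O(\varepsilon h)$.

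Since $\bar F_h'(m)=\nu_m\nabla F\in[-1/(2h),\ell]$, the map $m\mapsto m+h\bar F_h(m)$ has Lipschitz constant at most $1+\ell h$. The largest error $e(t)=\max_i|m_i(t)-u(\varepsilon i,t)|$, taken over $V$ and the exterior points above, therefore satisfies

$$
e(t)\le\max\big\{K\varepsilon,\ (1+Kh)e(t-h)+K\varepsilon h\big\}.
$$

Hence $e(t)\le K\varepsilon$.

Proposition 3(a), applied to the first coordinate of $\xi$, gives $\beta\le K\varepsilon$. Both $W$ and $\sum_im_i(t)$ are at most $K\varepsilon^{-d}$. Equation (19) now follows from Eqs (14)–(16) and the bound $d_{\rm TV}(\nu_m,\nu_u)\le|m-u|$. ∎

To return to physical space, let $X=\partial x/\partial\xi$, $\rho=\varepsilon^{-d}/|\det X|$ and $n=\rho u$. The chain rule in the weak form of Eq. (18) gives

$$
\partial_tn=-\operatorname{div}\big(vn-D\operatorname{grad}n\big)+\rho\,\bar F(n/\rho),\qquad
D=X\widetilde DX^{\top},\qquad v=\mathcal Lx-\operatorname{div}D. \tag{20}
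$$

In one dimension, with $g=dx/d\xi$, these coefficients are $D=g^2\widetilde D$ and $v=g(\chi-\partial_\xi\widetilde D-\widetilde D\,\partial_xg)$. They agree with those of [1].

## 3. Results and discussion

We first show that the collision sum in Theorem 1 gives the actual size of the error for a class of saturating reactions. We then return to the continuum equation and to signalling in bone.

### 3.1 A matching lower bound

Let $\mu(t)=m(0)p_{0,t}$ be the mean occupancy without reactions. For $\phi\ge0$, define

$$
\mathcal B(\phi)=h\sum_{0<t\le T}\sum_i\mu_i(t)\,\Theta_i(t;\phi).
$$

This quantity does not involve the reaction rates. The ratio $\mathcal B(1)/\sum_im_i(0)$ is a mean collision time, integrated over release times and weighted by survival until $T$.

**Theorem 5.** *Assume Poisson initial data and Eq. (5). Let $E=0$, and let $C$ be a fixed bounded concave rate with $C(0)=0$ and $C(2)<2C(1)$. There are $c,K,h_0>0$, depending only on $C$, $T$ and $\Lambda$, such that for $h\le h_0$ and every $\phi\ge0$,*

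$$
c\,\mathcal B(\phi)\le\sum_i\phi_i\big(m_i(T)-\mathbb EN_i(T)\big)\le K\,\mathcal B(\phi). \tag{21}
$$

In particular, Eq. (21) determines the error at each individual node up to constant factors.

*Proof.* A non-negative concave rate is non-decreasing, and $0\le\bar F(m)\le C(1)m$. Hence

$$
\mu_i(t)\le\tilde m_i(t)\le m_i(t)\le e^{C(1)T}\mu_i(t)\le m_*:=\Lambda^2e^{C(1)T}.
$$

The upper bound follows from Theorem 1 and Eq. (17), with $\Phi=\sum_i\phi_iN_i$.

For the lower bound, use the same $\Phi$. All three kernels in Eq. (6) now have mass at least one, so Eq. (8) gives $\nabla_i\Psi_t\ge(p_{t,T}\phi)_i$.

For $z\in[-1,1]^V$, let $U_z(N)=\prod_j(1+z_j)^{N_j}$, with $0^0=1$. Independence of the jumps implies

$$
\mathcal T_tU_z=U_{Q_tz}. \tag{22}
$$

Put $C_*=\sup C$ and take $hC_*\le\frac14$. For a scalar $z\in[-1,0]$, Eq. (6) gives

$$
R_\sigma(1+z)^{y}\ge(1-hC_*|z|)(1+z)^y\ge e^{-2hC_*|z|}(1+z)^y. \tag{23}
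$$

With $\lambda_0=2C(1)-C(2)>0$, concavity gives $-\nabla^2F(N_k)\ge\lambda_0\mathbf 1\{N_k=0\}$. This indicator is $U_z$ for $z$ equal to $-1$ at $k$ and zero elsewhere. Backward induction in Eq. (8), using Eqs (5), (22) and (23), therefore yields

$$
-\nabla_i\nabla_j\Psi_t\ge\lambda_0e^{-2C_*\Lambda(T-t)}\,h\sum_{t<r\le T}\sum_kp_{t,r}(i,k)\,p_{t,r}(j,k)\,(p_{r,T}\phi)_k\,U_{-p_{t,r}(\cdot,k)}. \tag{24}
$$

Consider the exchange at node $i$ and time $t>0$ in Eq. (11). Every other coordinate has law $\nu_{m_j(t)}$ or $\nu_{\tilde m_j(t)}R_0$. Under either law, the mean of $(1+z_j)^{N_j}$ is at least $e^{-(m_*+1)|z_j|}$ for $z_j\in[-1,0]$. Equations (5), (10) and (24) thus give

$$
0\le-\nabla^2f\le K\Theta_i(t;\phi),\qquad -\nabla^2f(0)\ge c\,\Theta_i(t;\phi).
$$

Let $m=\tilde m_i(t)$, and let $P,P'$ be independent with law $\nu_m$. Here $G_m=C$ is non-decreasing and $\nabla f$ is non-increasing. Keeping only the event $\{P,P'\}=\{0,1\}$, we obtain

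$$
\begin{aligned}
-\operatorname{Cov}\big(C(P),\nabla f(P)\big)
&=\tfrac12\,\mathbb E\big[(C(P)-C(P'))(\nabla f(P')-\nabla f(P))\big]\\
&\ge me^{-2m}C(1)\big(-\nabla^2f(0)\big).
\end{aligned}
$$

By Eq. (12), this exchange contributes at least $h(c-Kh)\,\tilde m_i(t)\Theta_i(t;\phi)$ to $\nu_{m(T)}\Phi-\mathbb E\Phi(N(T))$. The initial term in Eq. (11) vanishes. Taking $h_0$ small and summing over $i$ and $t$ proves the lower bound. ∎

**Corollary 6.** *Consider any sequence of networks with $h\to0$ and Poisson initial data, satisfying Eq. (5) with fixed $T$ and $\Lambda$. Let $S=\sum_im_i(0)>0$. The following are equivalent.*

1. *The mean collision time vanishes: $\mathcal B(1)=o(S)$.*
2. *For all rates of class (L) or (P) with $C(0)=0$, we have $\sum_i|\mathbb EN_i(T)-m_i(T)|=o(S)$.*
3. *The same estimate holds for the single reaction $C(y)=y/(1+y)$, $E=0$.*

*Proof.* If $C(0)=0$, then $\bar F(m)\le\ell m$, so $\tilde m(t)\le e^{\ell T}\mu(t)$. Theorem 1, with Eq. (17) or Appendix A, bounds the total error by $K\mathcal B(1)$. Thus 1 implies 2. Statement 3 is a special case of 2, and it implies 1 by Theorem 5. ∎

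The criterion can fail on a connected nearest-neighbour network. Take a symmetric chain without absorption, made of pairs of nodes, in which links between pairs are crossed with probability $h$ per step. A molecule stays in its pair until $T$ with probability at least $(1-h)^{T/h}$. Hence $\sum_kp_{t,r}(i,k)^2\ge\frac12(1-h)^{2T/h}$ and $\mathcal B(1)\ge cS$, however closely the nodes are spaced.

### 3.2 Sharpness and the effective reaction rate

The first estimate in Eq. (19) cannot be improved in one dimension. Take $\mathcal O=(0,1)$, $T=1$, $1/\varepsilon\in\mathbb N$, $q_0=q_{\pm1}=\frac13$ and $q_s'=0$. Let $C(y)=y/(1+y)$ and $E=0$, and let $u(\cdot,0)\in C_c^\infty(0,1)$ be non-negative and nonzero.

In this example, the boundary values are exact and the one-step consistency error is $O(\varepsilon^4)$. The proof of Theorem 4 then gives $\max_i|m_i(T)-u(\varepsilon i,T)|\le K\varepsilon^2$.

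Let $I$ be the set of nodes in the middle third of the interval. Donsker's theorem gives

$$
\sum_{j\in I}\mu_j(t)\ge c/\varepsilon,\qquad \sum_{j\in I}p_{t,r}(i,j)\ge c,\qquad (p_{r,T}1)_k\ge c,
$$

uniformly for $t\in[\frac14,\frac12]$, $r\in[\frac34,1]$ and $i,k\in I$. By Cauchy–Schwarz, $\sum_{k\in I}p_{t,r}(i,k)^2\ge c\varepsilon$, so $\mathcal B(1)\ge c$. Theorem 5 now implies, for small $\varepsilon$,

$$
\varepsilon\sum_i\big(u(\varepsilon i,T)-\mathbb EN_i(T)\big)\ge c\,\varepsilon .
$$

Equations (1) and (20) agree for affine $F$, which includes the reactions simulated in [1]. For nonlinear $F$, they can differ at leading order. In the example above,

$$
F(u)=\frac{u}{1+u},\qquad \bar F(u)=1-\frac{1-e^{-u}}{u},
$$

so Eq. (1) overestimates the production rate of a weak signal by a factor of two.

The difference can also be qualitative. Let $C(y)=k_1y^2/(1+y^2)$ and $E(y)=k_2y$. The kinetics $\dot u=F(u)$ form a bistable switch when $k_1>2k_2>0$, with a stable off state at zero. However,

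$$
\bar F'(0)=F(1)-F(0)=\tfrac12k_1-k_2>0,
$$

so the off state of the limiting kinetics is unstable throughout this parameter range. Smith and Grima [19] identified a related failure of non-elementary rate laws under fast diffusion.

### 3.3 Signals in damaged osteocyte networks

The osteocyte model of [1] has symmetric jumps to first and second neighbours, each with probability $0.16$. Remove any set of nodes, sever any set of connections, and turn each blocked jump into a rest. The severed connections may change with time.

As long as the remaining network stays connected, Proposition 3(b) applies with $\delta=0.16$. For rates of class (L), with Poisson or deterministic initial data, Corollary 2 gives

$$
\frac1S\sum_i|\mathbb EN_i(T)-m_i(T)|\le K\big(\sqrt h+|V|^{-1}\big). \tag{25}
$$

The constant depends only on $L$ and $T$. It is independent of the pattern of damage and of the node positions, and the estimate covers the impulse initial conditions used in [1].

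The same bound holds for the mean cumulative signal at each bone surface. To see this, collect the absorbed molecules at two additional nodes without reactions. These nodes have $w_i=0$ and may be omitted from the collision sum in Theorem 1.

## 4. Conclusion

The accuracy of the Poisson-averaged deterministic model is governed by a property of two non-reacting walkers. For Lipschitz reactions, their collision time bounds the error on every finite network. Under bounded occupancy, the bound extends to dissipative polynomial reactions and is attained, up to constants, by saturating creation. For smoothly varying networks, it yields a continuum limit in every dimension with the transport coefficients of [1] and the reaction term $\rho\bar F(n/\rho)$.

Our results concern one molecular species, and their constants grow with the time horizon. For rough networks with small collision time, they reduce the stochastic problem to Eq. (3), but they do not identify homogenised transport coefficients. Extensions to several species and to long times would be useful for studying pattern formation and noise-induced switching.

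## Appendix A. Polynomial reaction rates

We prove that, for class (P), Theorem 1 holds with $\lambda$ replaced by $1$ and $\omega(m)$ replaced by $K(m+C(0))$. The constants depend only on $C$, $E$, $T$ and $\Lambda$. Since $\sum_im_i(t)\le e^{\ell T}S$, the proof of Corollary 2 then applies with $W\le KS$.

Because $\deg C<\deg E$, the capped rates satisfy the following bounds, with constants independent of $J$:

$$
\kappa_\sigma\le\sigma\ell,\qquad |\nabla^2F(y)|\le K2^y,\qquad C(y+\sigma)-\tfrac12E(y)\le K_0\qquad(\sigma=0,1,2).
$$

For $0\le z\le1$, Eq. (6) consequently gives

$$
R_\sigma(1+z)^y=(1+z)^y\Big[1+h\kappa_\sigma(y)+hz\Big(C(y+\sigma)-\frac{E(y)}{1+z}\Big)\Big]\le e^{\sigma\ell h+K_0hz}(1+z)^y. \tag{A1}
$$

Equation (9) is unchanged. The factor $2^{N_k}$ is $U_z$ for $z$ equal to one at $k$ and zero elsewhere. Backward induction in Eq. (8), using Eqs (5), (22) and (A1), gives

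$$
|\nabla_i\nabla_j\Psi_t|\le e^{(2\ell+K_0\Lambda)(T-t)}\Big[(p_{t,T}\,b\,p_{t,T}^{\top})_{ij}+Kh\sum_{t<r\le T}\sum_kp_{t,r}(i,k)\,p_{t,r}(j,k)\,(p_{r,T}a)_k\,U_{p_{t,r}(\cdot,k)}\Big].
$$

Since $F\le K_0$, Eqs (3) and (5) bound all $m_i(t)$ and $\tilde m_i(t)$ by $m_*=\Lambda^2+\Lambda K_0T$. In the exchange at node $i$, each other coordinate contributes at most $e^{(m_*+K_0h)z_j}$ to the integral of $U_z$. As $\sum_jz_j\le\Lambda$, we obtain

$$
|\nabla^2f(y)|\le K2^y\,\Xi,\qquad \Xi=(p_{t,T}\,b\,p_{t,T}^{\top})_{ii}+\Theta_i(t;a).
$$

For $m\le m_*$, it follows that

$$
|\nabla f(y)-\nabla f(0)|\le K2^y\,\Xi\,\mathbf 1\{y\ge1\},\qquad |G_m(y)-G_m(0)|\le K2^y\,\mathbf 1\{y\ge1\}.
$$

Now $\mathbb E[4^P;P\ge1]=e^{3m}-e^{-m}\le Km$. By Cauchy–Schwarz, the covariance in Eq. (12) is therefore at most $Km\,\Xi$ in absolute value. Also,

$$
h\bar F(m)^2\le\tfrac14|\bar F(m)|\le K(m+C(0)),\qquad |\nu_\theta\nabla^2f|\le K\Xi.
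$$

Each exchange thus costs at most $Kh(m+C(0))\,\Xi$. Summing in Eq. (11) proves the claim. ∎
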